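\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\cN}{\mathcal N}
\newcommand{\BMOA}{\mathrm{BMOA}}
\newcommand{\VMOA}{\mathrm{VMOA}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}

\title[One test function for isometries on BMOA]
{One Test Function for Isometric Composition Operators on $\BMOA$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\varphi$ be an analytic self-map of the unit disk fixing the origin. For $0<p<\infty$ we prove that $C_\varphi$ is an isometry of $\BMOA$ in the M\"obius-invariant $H^p$ (quasi-)norm if and only if it preserves the norm of the single function $z$. We describe these symbols by an explicit factorization, determine all test families, and obtain sharp stability estimates. We then leave the $H^p$ scale. For every equivalent seminorm on $\BMOA$ obeying Littlewood's subordination inequality, preservation of the seminorm of one fixed function forces $\varphi$ into the same class. This leads to the solution of the isometry problem for the oscillation norms of all rearrangement-invariant spaces other than $L^\infty$, and for the Nehari norm. The method also characterizes the Hankel operators of maximal norm.
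\end{abstract}

\maketitle

\section{Introduction}

Write $\D$ for the open unit disk, $\T$ for its boundary, and $m$ for normalized arc length on $\T$. A \emph{self-map} is an analytic map $\varphi:\D\to\D$, and $C_\varphi f=f\circ\varphi$. The identity function is denoted by $z$. For $a\in\D$ and $0<p<\infty$ put
\[
\sigma_a(z)=\frac{a-z}{1-\bar az},\qquad
A_p(f,a)=\|f\circ\sigma_a-f(a)\|_{H^p}^p,\qquad
B_p(f)=\sup_{a\in\D}A_p(f,a)^{1/p}.
\]
The space $\BMOA$ is defined by $B_p(f)<\infty$, and $\VMOA$ by $A_p(f,a)\to0$ as $|a|\to1$. Neither depends on $p$. We equip $\BMOA$ with
\[
\|f\|_{\BMOA,p}=|f(0)|+B_p(f),
\]
which is only a quasi-norm when $p<1$. An isometric $C_\varphi$ must have $\varphi(0)=0$; see \cite[Proposition~2.2]{Lin}.

Inner functions fixing the origin induce isometries, and Kobayashi \cite{Kobayashi} found non-inner symbols that do so as well. Laitila \cite{Laitila} characterized the isometric symbols for $p=2$ and asked about other exponents. Pouliasis answered this for $1\le p<2$, Chen and Wulan for $1\le p\le4$, and Lin \cite{Lin} for all $p$. We refer to \cite[Section~1]{Lin} for the first two of these results.

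The criteria use the maps $\varphi_a=\sigma_{\varphi(a)}\circ\varphi\circ\sigma_a$, the Green function $G(z,b)=-\log|\sigma_b(z)|$, and the functions
\[
N_\varphi(z,a)=\sum_{\varphi(x)=z}G(x,a),\qquad
H_\varphi(z,a)=G(z,\varphi(a))-N_\varphi(z,a).
\]
Here $\varphi$ is nonconstant and multiplicities are counted. Where $\varphi(a)=z$, we define $H_\varphi(z,a)$ by continuity in $a$; see \eqref{eq:H}.

\begin{theoremA}[{\cite[Theorems~1.1 and~1.2]{Lin}}]
For $0<p<\infty$ there are functions $\mathcal P_{p,w}$, $w\in\D$, analytic near $\overline\D$ and equal to $\sigma_w$ if $p\le4$, such that the following are equivalent for a nonconstant self-map with $\varphi(0)=0$.
\begin{enumerate}[(i)]
\item $C_\varphi$ is an isometry for $\|\cdot\|_{\BMOA,p}$.
\item $B_p(\mathcal P_{p,w}\circ\varphi)=1$ for every $w\in\D$.
\item Every $w\in\D$ is the limit of a sequence $\varphi(a_n)$ with $\|\varphi_{a_n}\|_{H^p}\to1$.
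\item Every $w\in\D$ is the limit of a sequence $\varphi(a_n)$ with $H_\varphi(\cdot,a_n)\to0$ almost everywhere.
\end{enumerate}
\end{theoremA}

Each of (ii)--(iv) imposes one condition for every point of the disk. Most of \cite{Lin} is devoted to constructing, for $p>4$, a function whose oscillation is maximal only at $w$. Our first theorem shows that one function, or one sequence, is enough. It also gives a formula for the symbols.

\begin{theorem}\label{thm:main}
Let $0<p<\infty$, and let $\varphi$ be a nonconstant self-map with $\varphi(0)=0$. The following are equivalent.
\begin{enumerate}[(i)]
\item $C_\varphi$ is an isometry for $\|\cdot\|_{\BMOA,p}$.
\item $B_p(\varphi)=B_p(z)$.
\item $B_p(f\circ\varphi)=B_p(f)$ for some nonconstant $f\in\VMOA$.
\item There is a sequence $(a_n)$ with $\sup_n|\varphi(a_n)|<1$ and $\|\varphi_{a_n}\|_{H^p}\to1$.
\item There are a point $z_0\in\D$ and a sequence $(a_n)$ with $\sup_n|\varphi(a_n)|<1$ and $H_\varphi(z_0,a_n)\to0$.
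\item There are a point $w\in\D$, a Blaschke product $I$ and $g\in H^\infty$ such that
\[
\varphi=\sigma_w\circ(Ig),\qquad \|g\|_\infty=\sup\{|g(a)|:I(a)=0\}=1.
\]
\end{enumerate}
In that case \textup{(vi)} holds for every $w\in\D$ outside a set of Hausdorff dimension zero.
\end{theorem}

We have $B_p(z)=1$ for $p\le4$ and $B_p(z)>1$ for $p>4$. So the test $B_p(\sigma_w\circ\varphi)=1$ breaks down for $p>4$ only because of the constant on its right side. Condition (ii) is the analogue of Colonna's criterion for the Bloch space \cite{Colonna}. For $p=2$ it reads $B_2(\varphi)=\|\varphi\|_\infty=1$, so $\varphi$ is $G$-extremal in the sense of Dyakonov \cite{Dyakonov}. He observed that products $Ig$ as in (vi) are $G$-extremal. Up to an automorphism, then, there are no other symbols. The automorphism is needed: the map $\frac12z(1+z)\exp\frac{z+1}{z-1}$ satisfies (iv) along the radius ending at $1$, but it fails (vi) for $w=0$.

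Call $\mathcal F\subset\BMOA$ a \emph{test family} for $B_p$ if $C_\varphi$ is an isometry whenever $\varphi(0)=0$ and $B_p(f\circ\varphi)=B_p(f)$ for all $f\in\mathcal F$. We measure the failure of isometry by
\[
\kappa(\varphi)=\inf\bigl\{1-\|\varphi\circ\sigma_a\|_{H^2}^2:|\varphi(a)|\le\tfrac12\bigr\}.
\]

\begin{theorem}\label{thm:test}
Let $0<p<\infty$.
\begin{enumerate}[(a)]
\item A subset of $\BMOA$ is a test family for $B_p$ if and only if it contains a function $f$ with
\begin{equation}\label{eq:gap}
\limsup_{|a|\to1}A_p(f,a)<B_p(f)^p.
\end{equation}
\item If $f$ satisfies \eqref{eq:gap}, there is $c>0$ such that $B_p(f)-B_p(f\circ\varphi)\ge c\,\kappa(\varphi)$ for all self-maps with $\varphi(0)=0$.
\item There are $c_p,C_p>0$ such that, for the same self-maps and $\kappa=\kappa(\varphi)$,
\[
c_p\kappa\le B_p(z)-B_p(\varphi)\le
\begin{cases}C_p\,\kappa\log(e/\kappa),&0<p\le4,\\ C_p\,\kappa,&p>4.\end{cases}
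\]
Each bound has the optimal order as $\kappa\to0$.
\end{enumerate}
\end{theorem}

The class of isometric symbols is independent of $p$, and one may ask how far it depends on the norm at all. A \emph{Littlewood seminorm} is a seminorm $\cN$ on $H^\infty$ that vanishes exactly on the constants and satisfies
\[
\cN(f\circ\psi)\le\cN(f)\qquad\text{for all $f\in H^\infty$ and all self-maps }\psi.
\]
Then $\cN(f)\le\cN(z)\diam f(\D)$, because $(f-f(0))/\diam f(\D)$ is a self-map for nonconstant $f$. We call $\cN$ \emph{proper} if it is not equivalent to $\diam f(\D)$. Every Littlewood seminorm equivalent to $B_2$ is proper. Let
\[
\Phi(z)=\int_0^z(1-t^3)^{-3/4}\,dt .
\]
This function is continuous on $\overline\D$, and $\Phi(\T)$ consists of three concave arcs.

\begin{theorem}\label{thm:universal}
Let $\cN$ be any proper Littlewood seminorm. If a self-map $\varphi$ satisfies $\cN(\Phi\circ\varphi)=\cN(\Phi)$, then $B_2(\varphi)=1$.
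\end{theorem}

Thus no such seminorm has more isometric symbols than $B_2$. Properness cannot be omitted, since a covering map of the annulus $\{\frac14<|z|<1\}$ preserves $\diam f(\D)$. Nor does $B_2(\varphi)=1$ give an isometry for every $\cN$: the sum of $B_2$ and the Bloch seminorm is smaller at $z^2$ than at $z$. It does give one for the following seminorms.

For a rearrangement-invariant Banach function space $X$ on $\T$, in the sense of \cite{BS}, and for $f\in\BMOA$, set
\[
B_X(f)=\sup_{a\in\D}\|f\circ\sigma_a-f(a)\|_X,\qquad
B_*(f)=\inf_{g\in H^2}\|f-\bar g\|_{L^\infty}.
\]
By the John--Nirenberg inequality, $B_X$ is equivalent to $B_2$ when $X\supset\exp L$. For other $X$ we allow the value $\infty$. The Nehari seminorm $B_*$ is the norm of $\BMOA/\mathbb C$ as the dual of $zH^1$.

\begin{corollary}\label{cor:norms}
Let $\cN=B_X$ with $X\ne L^\infty$, or let $\cN=B_*$. For a self-map $\varphi$ the following are equivalent:
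\begin{enumerate}[(i)]
\item $\cN(f\circ\varphi)=\cN(f)$ for all $f\in\BMOA$;
\item $\cN(\Phi\circ\varphi)=\cN(\Phi)$;
\item $B_2(\varphi)=1$.
\end{enumerate}
\end{corollary}

Brevig and Seip \cite{BrevigSeip} call $\varphi\in H^\infty$ \emph{saturated} if $\inf_{g\in zH^\infty}\|\varphi-\bar g\|_\infty=\|\varphi\|_\infty$. This means that the Hankel operator with symbol $\varphi$ has maximal norm. They left the description of such functions open, even in the outer case \cite[Problem~1]{BrevigSeip}. Dyakonov \cite{Dyakonov} noted their resemblance to $G$-extremal functions; see also \cite{Dyakonov2}. The main lemma behind Theorem~\ref{thm:universal} shows that the two notions agree.

\begin{corollary}\label{cor:hankel}
A nonconstant $\varphi\in H^\infty$ is saturated if and only if $B_2(\varphi)=\|\varphi\|_\infty$.
\end{corollary}

\section{Preliminaries}

Let $\omega_a$ be harmonic measure at $a$, and let $P[k](a)=\int_\T k\,d\omega_a$. Functions are identified with their radial limits, and relations on $\T$ hold almost everywhere. Standard facts on Hardy spaces are taken from \cite{Garnett}. To a self-map $\varphi$ we attach
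\[
v=1-|\varphi|^2\ \text{ on }\T,\qquad u=P[v]\ \text{ in }\D.
\]
Then $1-u$ is the least harmonic majorant of $|\varphi|^2$. Moreover $\kappa(\varphi)=\inf\{u(a):|\varphi(a)|\le\frac12\}$, and
\begin{equation}\label{eq:B2}
1-B_2(\varphi)^2=\inf_\D\,(|\varphi|^2+u).
\end{equation}
Writing $b=\varphi(a)$, we have $1-\|\varphi_a\|_{H^2}^2=P[1-|\sigma_b\circ\varphi|^2](a)$, so
\begin{equation}\label{eq:compare}
\frac{1-|b|}{1+|b|}\,u(a)\le1-\|\varphi_a\|_{H^2}^2\le\frac{1+|b|}{1-|b|}\,u(a).
\end{equation}
We also have
\begin{equation}\label{eq:factor}
f\circ\varphi\circ\sigma_a-f(b)=(f\circ\sigma_b-f(b))\circ\varphi_a .
\end{equation}
By Littlewood's theorem, $A_p(f\circ\varphi,a)\le A_p(f,b)$, with equality for automorphisms. In particular $B_p(f\circ\varphi)\le B_p(f)$. For $w\in\D$ and $z\in\overline\D$,
\begin{equation}\label{eq:green}
G(z,w)\ge\tfrac12(1-|\sigma_w(z)|^2)\ge\tfrac18(1-|z|^2)(1-|w|^2).
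\end{equation}

For nonconstant $\varphi$, factor $\sigma_w\circ\varphi=I_wg_w$, where $I_w$ is a Blaschke product and $g_w$ has no zeros. Then $\|g_w\|_\infty\le1$ and
\begin{equation}\label{eq:H}
H_\varphi(w,a)=-\log|g_w(a)|\ge P[G(\varphi,w)](a)\ge\tfrac18(1-|w|^2)\,u(a).
\end{equation}
The first inequality is an equality when $g_w$ is outer. Rudin's extension of Frostman's theorem \cite{Rudin} states that $\varphi-w$ has no singular inner factor for $w$ outside a set $Z_\varphi$ of logarithmic capacity zero. For such $w$ the function $g_w$ is outer. Note that $Z_\varphi$ has Hausdorff dimension zero.

\begin{lemma}\label{lem:majorant}
Let $0<p<\infty$, $F\in H^p$, $b=\varphi(a)$ and $c\ge0$.
\begin{enumerate}[(a)]
\item If $|F|^p\le P[|F|^p]-c(1-|z|^2)$ in $\D$, then
$P[|F\circ\varphi|^p](a)\le P[|F|^p](b)-cu(a)$.
\item If $T$ is continuous and subharmonic, and $T\le|F|^p+c(1-|z|^2)$ in $\D$, then
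$P[|F\circ\varphi|^p](a)\ge T(b)-cu(a)$.
\item If $\psi_n$ are self-maps with $\psi_n(0)=0$ and $\|\psi_n\|_{H^2}\to1$, then $\|F\circ\psi_n\|_{H^p}\to\|F\|_{H^p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $u\le1-|\varphi|^2$, the harmonic function $P[|F|^p]\circ\varphi-cu$ majorizes $|F\circ\varphi|^p$. It therefore majorizes the least harmonic majorant $P[|F\circ\varphi|^p]$.

(b) The superharmonic function $P[|F\circ\varphi|^p]+c-T\circ\varphi$ majorizes $c|\varphi|^2$, and hence also $c(1-u)$.

(c) Let $T$ be the Poisson modification of $|F|^p$ in $\{|z|<r\}$. Then $T-|F|^p$ is bounded and vanishes for $|z|\ge r$, so (b) gives
\[
\|F\circ\psi_n\|_{H^p}^p\ge\int_\T|F(r\zeta)|^p\,dm(\zeta)-c_r(1-\|\psi_n\|_{H^2}^2).
\]
Let $n\to\infty$ and then $r\to1$. The upper bound is Littlewood's theorem.
\end{proof}

\begin{lemma}\label{lem:gap}
If $f\in\BMOA$ satisfies \eqref{eq:gap}, there are $\rho\in[\frac12,1)$ and $c>0$ such that, for all self-maps $\varphi$ and all $a\in\D$,
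\[
B_p(f)^p-A_p(f\circ\varphi,a)\ge
\begin{cases}c,&|\varphi(a)|>\rho,\\ c\,u(a),&|\varphi(a)|\le\rho.\end{cases}
\]
\end{lemma}

\begin{proof}
For suitable $\rho$ and $c$, the first case follows from \eqref{eq:gap} and $A_p(f\circ\varphi,a)\le A_p(f,\varphi(a))$. Put
\[
V_b=P[|f-f(b)|^p]-|f-f(b)|^p.
\]
This function is nonnegative and superharmonic. Since $f$ is nonconstant, $V_b(b)=A_p(f,b)>0$, so $V_b>0$ in $\D$. By joint continuity, $V_b(z)\ge c_1>0$ for $|b|\le\rho$ and $|z|\le\frac12$. The minimum principle now gives
\[
V_b(z)\ge c_1\min\{1,\log_2(1/|z|)\}\ge\tfrac12c_1(1-|z|^2)\qquad(|b|\le\rho,\ z\in\D).
\]
Apply Lemma~\ref{lem:majorant}(a) to $F=f-f(\varphi(a))$.
\end{proof}

\section{The harmonic function $u$: propagation and duality}

The basic condition on the symbol is the following:
\begin{equation}\label{eq:E}
\text{there are $a_n\in\D$ with }\ \sup_n|\varphi(a_n)|<1\ \text{ and }\ u(a_n)\to0.
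\end{equation}

\subsection{A theorem of Frostman type}

We first show that one such sequence produces good preimages of nearly every point.

\begin{proposition}\label{prop:frostman}
Assume \eqref{eq:E}. For every $w\in\D$ outside a set of Hausdorff dimension zero, there are $x_n\in\D$ with $\varphi(x_n)=w$ and $|g_w(x_n)|\to1$. For these points, $\|\varphi_{x_n}\|_{H^2}\to1$.
\end{proposition}

\begin{proof}
The last claim follows from $\|\varphi_{x_n}\|_{H^2}=\|g_w\circ\sigma_{x_n}\|_{H^2}\ge|g_w(x_n)|$.

By \eqref{eq:E}, $\varphi$ is nonconstant. Define
\[
h(x)=\int_\T G(\varphi(\zeta),\varphi(x))\,d\omega_x(\zeta),\qquad
E_\eps=\D\setminus\varphi(\{h<\eps\}).
\]
If $\varphi(x)=w\notin Z_\varphi$, then $h(x)=-\log|g_w(x)|$. It therefore suffices to show that $E_\eps$ has dimension zero for each $\eps>0$.

Suppose that it does not. The set $E_\eps$ is Borel, because $h$ is Borel and $\varphi$ is a local homeomorphism off a countable set. Frostman's lemma \cite[Theorem~8.8]{Mattila} gives $\alpha>0$ and a probability measure $\nu$, with compact support $K\subset E_\eps$, that assigns mass at most $Cr^\alpha$ to each disk of radius $r$. In particular $\nu(Z_\varphi)=0$. Constants below may depend on $\nu$.

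\smallskip\noindent\textit{Step 1: dyadic estimates.}
Let $\mathcal D_j$, $j\ge0$, be the family of half-open dyadic squares of side $2^{-j}$. Since $G(z,w)\le\log(2/|z-w|)$, for $Q\in\mathcal D_j$ and $z\in\D$ we have
\begin{equation}\label{eq:eta}
\int_QG(z,w)\,d\nu(w)\le C\int_0^2\min\{r,2^{-j}\}^\alpha\,\frac{dr}r\le\eta_j,
\end{equation}
where $\eta_j=C'(j+1)2^{-\alpha j}$. Let $5Q$ be the closed concentric square with five times the side of $Q$. For $w\in K$ and $z\in\overline\D$,
\begin{equation}\label{eq:kernel}
\begin{aligned}
G(z,w)&\le C(1-|z|^2)\log\frac4{|z-w|}\\
&\le C(1-|z|^2)\sum_{j\ge0}\sum_{Q\in\mathcal D_j}\chi_Q(w)\chi_{5Q}(z).
\end{aligned}
\end{equation}
The first inequality holds because $K$ is compact in $\D$. The second holds because the inner sum equals $1$ whenever $|z-w|\le2^{1-j}$.

\smallskip\noindent\textit{Step 2: Carleson measures.}
Let $\lambda=\int\sum_{\varphi(x)=w}\delta_x\,d\nu(w)$, and let $\lambda_Q$ be its restriction to $\varphi^{-1}(Q)$. Since $H_\varphi\ge0$, \eqref{eq:eta} gives
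\begin{equation}\label{eq:lambda}
\int G(x,y)\,d\lambda_Q(x)=\int_QN_\varphi(w,y)\,d\nu(w)\le\eta_j
\qquad(y\in\D,\ Q\in\mathcal D_j).
\end{equation}
Treating $|x|\le\frac12$ and $|x|>\frac12$ separately, and using \eqref{eq:green}, we find
\[
\frac{1-|y|^2}{|1-\bar yx|^2}\,G(x,0)\le4G(x,0)+2G(x,y).
\]
Hence $G(\cdot,0)\,d\lambda_Q$ is a Carleson measure with constant at most $C\eta_j$ \cite[Lemma~VI.3.3]{Garnett}. Carleson's embedding theorem for Poisson integrals gives the case $a=0$ of
\begin{equation}\label{eq:carleson}
\int P[k]^2\,G(\cdot,a)\,d\lambda_Q\le C\eta_j\int_\T k^2\,d\omega_a\qquad(0\le k\in L^\infty).
\end{equation}
The bound in \eqref{eq:lambda} is M\"obius invariant, so \eqref{eq:carleson} holds for all $a\in\D$.

\smallskip\noindent\textit{Step 3: the contradiction.}
Put $k_Q=v\,\chi_{5Q}\circ\varphi$ on $\T$. Then $\sum_{Q\in\mathcal D_j}k_Q^2\le36v$. Also $\int G(\cdot,a)\,d\lambda\le4\eta_0$ by \eqref{eq:lambda}. From \eqref{eq:kernel}, the Cauchy--Schwarz inequality and \eqref{eq:carleson},
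\[
\int h\,G(\cdot,a)\,d\lambda
\le C\sum_j\sum_{Q\in\mathcal D_j}\int P[k_Q]\,G(\cdot,a)\,d\lambda_Q
\le C\sum_j\sqrt{\eta_ju(a)}\le C\sqrt{u(a)}.
\]
As $h\ge\eps$ on $\varphi^{-1}(K)$, it follows that $\int N_\varphi(w,a)\,d\nu(w)\le C\eps^{-1}\sqrt{u(a)}$. Next, $H_\varphi(w,a)=P[G(\varphi,w)](a)$ for $\nu$-almost every $w$. The first inequality in \eqref{eq:kernel} and the growth bound for $\nu$ therefore give $\int H_\varphi(w,a)\,d\nu(w)\le Cu(a)$. Adding the two estimates, we obtain
\[
\int G(w,\varphi(a))\,d\nu(w)\le C\eps^{-1}\sqrt{u(a)}+Cu(a).
\]
Along the sequence in \eqref{eq:E} the right side tends to zero, while the left side is bounded below by a positive constant, by \eqref{eq:green}.
\end{proof}

\subsection{Propagation to a circle}

The next lemma supplies the rates in Theorem~\ref{thm:test}.

\begin{lemma}\label{lem:circle}
For $0<\rho<1$ there is $C_\rho$ with the following property. Suppose that $|\varphi(a)|\le\rho$, $u(a)<\eps$, $0<r\le\rho$ and $C_\rho^2\,\eps\log(e/r)\le1$. Then there is $x\in\D$ with
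\[
|\varphi(x)|=r,\qquad u(x)<C_\rho\,\eps\log(e/r).
\]
\end{lemma}

\begin{proof}
The function $h(z)=\min\{1,\log|z|/\log r\}$ is continuous on $\overline\D$ and harmonic off the circle $|z|=r$. Choose $C_\rho$, independent of $r\le\rho$, so that $h\le C_\rho(1-|z|^2)$ on $\overline\D$ and $h\ge1/(C_\rho\log(e/r))$ for $|z|\le\rho$.

Let $M=C_\rho\eps\log(e/r)$, and suppose that $u\ge M$ on $\{|\varphi|=r\}$. The continuous function $s=\max\{M\,h\circ\varphi-u,0\}$ vanishes on that set and is subharmonic off it. Hence $s$ is subharmonic in $\D$. It is bounded, and its radial limits vanish because $M\,h\circ\varphi\le v$ on $\T$. Thus $s\equiv0$ and $u(a)\ge Mh(\varphi(a))\ge\eps$, a contradiction.
\end{proof}

\subsection{An almost real multiple of $\varphi^6$}

When $B_2(\varphi)<1$, bounded analytic functions can imitate negative powers of $\varphi$ on the part of $\T$ where $|\varphi|$ is close to $1$. The hypothesis resembles the one in Volberg's theorem on model spaces \cite{Volberg}. The use of $\exp(M(u+i\tilde u))$ is in the spirit of that work and of Garnett and Jones \cite{GJ}.

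\begin{lemma}\label{lem:real}
If $B_2(\varphi)<1$, there are $g\in H^\infty$ and $C>0$ such that $\Theta=\varphi^6g$ satisfies
\[
\re\Theta\ge1-Cv,\qquad|\im\Theta|\le Cv\qquad\text{on }\T.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:B2}, $|\varphi|^2+u\ge2\delta$ for some $\delta>0$. We first find $C$ such that
\begin{equation}\label{eq:dual}
\mathfrak p(F):=\int_\T\Bigl(2\re(\bar\varphi^6F)+|\re(\bar\varphi^6F)|+Cv|F|\Bigr)\,dm\ge0
\qquad(F\in zH^\infty).
\end{equation}
Fix $M$ so large that
\[
\sinh(M\delta/2)-2\ge e^{M\delta/4},\qquad
\delta^{-3}(\cosh(M\delta)+2)\le e^{5M\delta/4}.
\]
Let $U$ be analytic with $\re U=u$. For $F\in zH^\infty$ put $Z=F/\varphi^6$ on $\{\varphi\ne0\}$, and define
\[
\Psi_1=2\re Z+\sqrt{(\re Z)^2+|Z|^2\sinh^2(Mu)},\qquad
\Psi_2=|F|\,e^{M(2u-3\delta/4)}.
\]
The square root equals $\max_{\theta\in\mathbb R}\re\bigl(Z\cosh(MU+i\theta)\bigr)$. So $\Psi_1$ is subharmonic on $\{\varphi\ne0\}$, an open set containing $\{u\le\delta\}$. The function $\Psi_2$ is subharmonic in $\D$.

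On $\{u\le\delta\}$ we have $|F|\le|Z|\le\delta^{-3}|F|$ and
\[
(\sinh(Mu)-2)|Z|\le\Psi_1\le(\cosh(Mu)+2)|Z|.
\]
By the choice of $M$, $\Psi_2\le\Psi_1$ where $u=\delta/2$, and $\Psi_1\le\Psi_2$ where $u=\delta$. Therefore
\[
\Psi=\begin{cases}
\Psi_1,&u\le\delta/2,\\
\max\{\Psi_1,\Psi_2\},&\delta/2\le u\le\delta,\\
\Psi_2,&u\ge\delta
\end{cases}
\]
is bounded, continuous and subharmonic in $\D$, with $\Psi(0)=0$. It is a continuous function of $(F,\varphi,u)$, so it has radial limits, and $\int_\T\Psi\,dm\ge0$.

On $\T\cap\{v<\delta/2\}$ we have
\[
\Psi\le2\re Z+|\re Z|+|Z|\sinh(Mv),\qquad|Z-\bar\varphi^6F|\le Cv|F|.
\]
On the rest of $\T$, both $|\Psi|$ and $|F|$ are at most $Cv|F|$. These constants do not depend on $F$, and \eqref{eq:dual} follows.

The functional $\mathfrak p$ is sublinear and continuous on $L^1$, regarded as a real space. By \eqref{eq:dual} and the Hahn--Banach theorem, there is $g\in L^\infty$ such that $\re\int gF\,dm$ vanishes for $F\in zH^\infty$ and is at most $\mathfrak p(F)$ for all $F\in L^1$. The first property means that $g\in H^\infty$. In the second take $F=-\varphi^6\chi_E$ and $F=\pm i\varphi^6\chi_E$, for arbitrary measurable $E\subset\T$. This gives
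\[
\re\Theta\ge|\varphi|^{12}-Cv\ge1-(C+6)v,\qquad|\im\Theta|\le Cv.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Since $\varphi(0)=0$, condition (i) says that $B_p(f\circ\varphi)=B_p(f)$ for all $f\in\BMOA$. With (i) read in this way, the proof does not use $\varphi(0)=0$.

The convergence $\|\varphi_{a_n}\|_{H^p}\to1$ means that $|\varphi_{a_n}|\to1$ in measure on $\T$, so it is independent of $p$. By \eqref{eq:compare}, condition (iv) is equivalent to \eqref{eq:E}.

The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are immediate. Assume (iii). Then $f$ satisfies \eqref{eq:gap}. Choose $a_n$ with $A_p(f\circ\varphi,a_n)\to B_p(f)^p$. Lemma~\ref{lem:gap} shows that $|\varphi(a_n)|\le\rho$ for large $n$ and that $u(a_n)\to0$. This is (iv).

Assume (iv), and take $w$ and $x_n$ from Proposition~\ref{prop:frostman}. For $f\in\BMOA$, \eqref{eq:factor} and Lemma~\ref{lem:majorant}(c) give
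\[
B_p(f\circ\varphi)^p\ge A_p(f\circ\varphi,x_n)\longrightarrow A_p(f,w).
\]
Such points $w$ are dense and $A_p(f,\cdot)$ is continuous, so $B_p(f\circ\varphi)\ge B_p(f)$. The reverse inequality always holds, and (i) follows. The same proposition gives (vi), with $I=I_w$ and $g=g_w$, together with the final assertion of the theorem. By \eqref{eq:H} it also gives (v), with $z_0=w$ and $a_n=x_n$.

Conversely, (v) implies \eqref{eq:E} by \eqref{eq:H}. Under (vi), choose zeros $a_n$ of $I$ with $|g(a_n)|\to1$. Then $\varphi(a_n)=w$ and $\|\varphi_{a_n}\|_{H^p}=\|g\circ\sigma_{a_n}\|_{H^p}\ge|g(a_n)|$, which is (iv).\qed

\medskip
Taking $p=2$, we record that an arbitrary self-map satisfies \eqref{eq:E} if and only if $B_2(\varphi)=1$.

\section{Proof of Theorem~\ref{thm:test}}

Since $1-t^p$ and $1-t$ are comparable on $[0,1]$, we may estimate differences of $p$-th powers in (b) and (c).

\smallskip\noindent\textit{Part (b).}
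Take $\rho$ from Lemma~\ref{lem:gap}. If $|\varphi(a)|\le\rho$, then $\kappa(\varphi)\le Cu(a)$. For small $u(a)$ this is Lemma~\ref{lem:circle} with $r=\frac12$, and otherwise it follows from $\kappa(\varphi)\le1$. Lemma~\ref{lem:gap} now gives $A_p(f\circ\varphi,a)\le B_p(f)^p-c\kappa(\varphi)$ for every $a$.

\smallskip\noindent\textit{Part (a).}
Sufficiency follows from (b) and Theorem~\ref{thm:main}, because $\kappa(\varphi)=0$ implies \eqref{eq:E}.

For necessity, let $\psi$ be a covering map of $\{\frac14<|z|<1\}$ with $\psi(0)=\frac12$, and put $\varphi=\sigma_{1/2}\circ\psi$. Then $\varphi(0)=0$ and $\varphi$ omits a disk. By Theorem~\ref{thm:main}, $C_\varphi$ is not an isometry. We show that $B_p(f\circ\varphi)=B_p(f)$ for every $f\in\BMOA$ that fails \eqref{eq:gap}.

The function $F=f\circ\sigma_{1/2}$ also fails \eqref{eq:gap}. Given $b$ in the annulus, choose $a$ with $\psi(a)=b$, and put $W=P[|F-F(b)|^p]$. Both $W$ and $W\circ\psi$ are Poisson integrals of $L^2$ functions. Apart from two points, $\T$ consists of two open arcs across which $\psi$ is analytic. On the first, $|\psi|=1$ and $W\circ\psi=|F\circ\psi-F(b)|^p$. On the second, $|\psi|=\frac14$, and this arc has $\omega_a$-measure $\log(1/|b|)/\log4$. Hence
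\[
A_p(F,b)=W(\psi(a))\le A_p(F\circ\psi,a)+C(1+|F(b)|^p)\log\frac1{|b|}.
\]
Functions in $\BMOA$ grow at most logarithmically, so the last term tends to zero as $|b|\to1$. Thus
\[
B_p(f\circ\varphi)^p=B_p(F\circ\psi)^p\ge\limsup_{|b|\to1}A_p(F,b)=B_p(f)^p.
\]

\smallskip\noindent\textit{Part (c).}
The lower bound is a case of (b). Its order is attained by $\varphi=tz$, $0<t<1$, for which $\kappa=1-t^2$ and $B_p(\varphi)=tB_p(z)$.

For the upper bounds we may assume that $\kappa$ is small, and by Theorem~\ref{thm:main} that it is positive. With $r=|b|$,
\begin{equation}\label{eq:radial}
A_p(z,b)=(1-r^2)^p\int_\T|1-r\zeta|^{-p}\,dm(\zeta)=1+\tfrac14p(p-4)r^2+O(r^4).
\end{equation}
For $p=4$ the exact value is $1-r^4$, so H\"older's inequality gives
\begin{equation}\label{eq:four}
A_p(z,b)\le(1-|b|^4)^{p/4}\qquad(0<p\le4);
\end{equation}
compare \cite[Section~4]{Lin}. Thus $B_p(z)=1$ for $p\le4$. For $p>4$, \eqref{eq:radial} shows that the maximum of $A_p(z,\cdot)$ is attained on a circle $|b|=r_p\in(0,1)$.

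Fix $\rho\in[\frac12,1)$, with $\rho\ge r_p$ if $p>4$. The functions $|z-b|^p$, $|b|\le\rho$, are uniformly smooth near $\T$, so their Poisson integrals are uniformly Lipschitz on $\overline\D$. Consequently $P[|z-b|^p]\le|z-b|^p+C(1-|z|^2)$ in $\D$. By Lemma~\ref{lem:majorant}(b),
\[
B_p(\varphi)^p\ge A_p(z,\varphi(x))-Cu(x)\qquad\text{whenever }|\varphi(x)|\le\rho.
\]
Choose $x$ by Lemma~\ref{lem:circle} with $\eps=2\kappa$, taking $r=\kappa$ if $p\le4$ and $r=r_p$ if $p>4$. In view of \eqref{eq:radial}, this proves both upper bounds.

It remains to show that the logarithm is needed for $p\le4$. Let $J$ be a half of $\T$, let $\theta(a)=\omega_a(J)$, and let $\eps>0$ be small. Put $\varphi=zO$, where $O$ is outer with $|O|=\exp(-\chi_J/\eps)$ on $\T$. Then
\[
|\varphi(a)|=|a|e^{-\theta(a)/\eps},\qquad\theta/2\le u\le\theta.
\]
A point with $\theta(a)=\eps$ shows that $\kappa\le\eps$.

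If $\theta(a)\le\frac18\eps\log(1/\eps)$, then $|a|\ge\frac12$ by Harnack's inequality, so $|\varphi(a)|\ge\frac12\eps^{1/8}$. By \eqref{eq:four}, $A_p(\varphi,a)\le1-c\sqrt\eps$. At all other points, Lemma~\ref{lem:gap} with $f=z$ gives $A_p(\varphi,a)\le1-c\eps\log(1/\eps)$. Hence $\kappa>0$ and
\[
1-B_p(\varphi)\ge c\,\eps\log(e/\eps)\ge c\,\kappa\log(e/\kappa).
\]
This completes the proof.\qed

\section{Proof of Theorem~\ref{thm:universal} and the corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Suppose that $\cN(\Phi\circ\varphi)=\cN(\Phi)$ but $B_2(\varphi)<1$. Take $g$ and $\Theta=\varphi^6g$ from Lemma~\ref{lem:real}. They allow us to slide the boundary values of $\varphi$ along $\T$. The concavity of $\Phi(\T)$ will then confine a norming functional of $\Phi\circ\varphi$ to the three corners, which properness forbids.

By the Hahn--Banach theorem there is a linear functional $L$ on $H^\infty$ with $|L|\le\cN$ and $L(\Phi\circ\varphi)=\cN(\Phi)$. It is bounded for the supremum norm, and
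\begin{equation}\label{eq:max}
\re L(\Phi\circ\psi)\le\re L(\Phi\circ\varphi)\qquad\text{for every self-map }\psi.
\end{equation}
Put $q=1-\varphi^3$, so that $\re q>0$ and $\Phi'\circ\varphi=q^{-3/4}$ in $\D$. Define
\[
\Lambda(k)=L(k\,q^4\,\Phi'\circ\varphi)\quad(k\in H^\infty),\qquad
\Gamma(z)=1+\frac{z\Phi''(z)}{\Phi'(z)}=1+\frac94\,\frac{z^3}{1-z^3}.
\]
Note that $\re\Gamma=-\frac18$ on $\T$, away from the cube roots of unity.

A polynomial in $z,\bar z$ that vanishes on $\T$ is $O(1-|z|^2)$ on $\overline\D$. Since $(1-z^3)^4=z^6|1-z^3|^4$ on $\T$, and $(1-z^3)\Gamma$ is a polynomial, the following relations hold on $\T$:
\begin{equation}\label{eq:Ov}
\begin{gathered}
q^4=\varphi^6|q|^4+O(v),\qquad
q^4\,\Gamma\circ\varphi=\varphi^6|q|^4\,\Gamma\circ\varphi+O(v),\\
\re\bigl(|q|^4\,\Gamma\circ\varphi\bigr)=-\tfrac18|q|^4+O(v).
\end{gathered}
\end{equation}

We shall use two families $\psi_t$ with $\psi_0=\varphi$ and $|\partial_t^j\psi_t|\le C|q|^4$ in $\D$ for $j=1,2,3$. For small $t$ they satisfy $|1-\psi_t^3|\ge|q|/2$. Also $|\Phi^{(j)}(z)|\le C|1-z^3|^{1/4-j}$ for these $j$. So on a short interval of $t$ on which the $\psi_t$ are self-maps, the first three $t$-derivatives of $\Phi\circ\psi_t$ are uniformly bounded in $\D$. We may therefore expand $\Phi\circ\psi_t$ to second order in the norm of $H^\infty$.

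\smallskip\noindent\textit{Step 1: the first variation.}
We claim that, for $k\in H^\infty$,
\begin{equation}\label{eq:first}
\re(\varphi^5k)\le Cv\ \text{ on $\T$ for some $C$}\quad\Longrightarrow\quad\re\Lambda(k)\le0.
\end{equation}
Replace $k$ by $k-\eta\varphi g$, and let $\eta\to0^+$ at the end. Since $\re\Theta\ge1-Cv$, we may thus assume that $\re(\varphi^5k)\le-\eta+Cv$. Put $\psi_t=\varphi+tkq^4$. By \eqref{eq:Ov}, $\bar\varphi q^4=\varphi^5|q|^4+O(v)$. Hence on $\T$, for small $t>0$,
\[
|\psi_t|^2\le1-v+Ctv-2t\eta|q|^4+Ct^2|q|^4\le1.
\]
Also $|\psi_t(0)|<1$, so $\psi_t$ is a self-map. Differentiating in \eqref{eq:max} at $t=0^+$ gives $\re\Lambda(k)\le0$.

\smallskip\noindent\textit{Step 2: the second variation.}
Let $h=gq^4$ and $\psi_t=\varphi e^{ith}$. On $\T$ we have $h=\Theta|q|^4+O(v)$, so $|\im h|\le Cv$. Thus $|\psi_t|\le e^{-v/2+C|t|v}\le1$ for small real $t$ of either sign, and $\psi_t$ is a self-map. Moreover
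\[
\partial_t^2(\Phi\circ\psi_t)\big|_{t=0}=-h^2\varphi\,(\Phi'\Gamma)\circ\varphi .
\]
By \eqref{eq:max},
\begin{equation}\label{eq:second}
\re\Lambda(k_0)\ge0,\qquad\text{where }\ k_0=g^2\varphi\,q^4\,\Gamma\circ\varphi\in H^\infty.
\end{equation}

\smallskip\noindent\textit{Step 3: $L$ vanishes on $q^8H^\infty$.}
By \eqref{eq:Ov}, $\varphi^5k_0=\Theta^2|q|^4\,\Gamma\circ\varphi+O(v)$ on $\T$. We also have $\Theta^2=(\re\Theta)^2+O(v)$ and $(\re\Theta)^2\ge2\re\Theta-1\ge1-Cv$. Therefore
\[
\re(\varphi^5k_0)\le-\tfrac18|q|^4+Cv.
\]
If $\|k\|_\infty\le\frac18$, then \eqref{eq:first} applies to $k_0+kq^4$. Together with \eqref{eq:second}, it yields $\re\Lambda(kq^4)\le0$. Multiplying $k$ by scalars, we conclude that $\Lambda(kq^4)=L(kq^{29/4})=0$ for all $k\in H^\infty$. As $q^{3/4}\in H^\infty$, the claim follows.

\smallskip\noindent\textit{Step 4: the corners.}
Let $\eps>0$. Since $\cN$ is proper, there is $f\in H^\infty$ with $\cN(f)\le\eps$ and $\diam f(\D)>1$. Compose $f$ with an automorphism, subtract a constant, and divide by a number of modulus at least $1$. We may thus assume that $f(0)=0$ and $f(b)=1$ for some $b\in\D$. The function
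\[
R(z)=\sum_{\zeta^3=1}\zeta\,f\Bigl(b\,\frac{1+\bar\zeta z+\bar\zeta^2z^2}3\Bigr)
\]
is continuous on $\overline\D$, satisfies $\cN(R)\le3\eps$, and has $R(\zeta)=\zeta$ when $\zeta^3=1$.

Since $\Phi(\zeta)=\zeta\Phi(1)$ at these points, $F=(\Phi-\Phi(1)R)\circ\varphi$ is uniformly small where $|q|$ is small. As $|q/(q+\eta)|\le1$ for $\eta>0$, the functions $F\,q^8/(q+\eta)^8\in q^8H^\infty$ converge uniformly to $F$ as $\eta\to0^+$. By Step~3, $L(F)=0$. Hence
\[
\cN(\Phi)=\Phi(1)\,L(R\circ\varphi)\le\Phi(1)\,\cN(R)\le3\Phi(1)\eps.
\]
Since $\eps$ is arbitrary, $\cN(\Phi)=0$. This is impossible because $\Phi$ is nonconstant.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:norms}]
If $\psi$ is a self-map with $\psi(0)=0$, the map $k\mapsto P[k]\circ\psi$ is a contraction of $L^1$ and of $L^\infty$. By Calder\'on's theorem \cite[Chapter~3, Theorem~2.2]{BS}, it is a contraction of every rearrangement-invariant space, in particular of $X$ and of its associate space $X'$. By \eqref{eq:factor}, $B_X$ is a Littlewood seminorm. The same is true of $B_*$, since $f-\bar g$ is harmonic.

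Both seminorms are proper. Indeed, the functions $f_r=\log(1-rz)/\log(1-r)$, $\frac12\le r<1$, are uniformly bounded and have $\diam f_r(\D)\ge1$. Their seminorms $B_1(f_r)$ and $B_*(f_r)$ tend to zero as $r\to1$. Since $X\ne L^\infty$, we have $\|\chi_E\|_X\to0$ as $m(E)\to0$. Chebyshev's inequality and the bound
\[
\|F\|_X\le\eta\|1\|_X+\|F\|_\infty\|\chi_{\{|F|>\eta\}}\|_X
\]
then show that $B_X(f_r)\to0$. Theorem~\ref{thm:universal} therefore gives (ii)$\Rightarrow$(iii), and (i)$\Rightarrow$(ii) is trivial.

Assume (iii). By duality,
\[
\cN(f)=\sup_{w\in\D}\ \sup_{k\in\mathcal K}\Bigl|\int_\T(f\circ\sigma_w-f(w))\,\bar k\,dm\Bigr|.
\]
For $B_X$, the set $\mathcal K$ consists of the bounded harmonic functions in the unit ball of $X'$. For $B_*$, it consists of the functions $k\in zH^\infty$ with $\|k\|_{H^1}\le1$. In both cases $\mathcal K$ is stable under composition with self-maps fixing $0$.

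Since \eqref{eq:E} holds, we may take $w$ and $x_n$ from Proposition~\ref{prop:frostman}. Put $\psi_n=\varphi_{x_n}$ and $F=f\circ\sigma_w-f(w)$. Write $k\in\mathcal K$ as $k_1+\bar k_2$ with $k_1,k_2\in H^2$. Since $F(0)=0$, the term $\bar k_2$ contributes to neither integral below. By \eqref{eq:factor}, Lemma~\ref{lem:majorant}(c) with $p=2$, and polarization,
\[
\cN(f\circ\varphi)\ge\Bigl|\int_\T(F\circ\psi_n)\,\overline{k\circ\psi_n}\,dm\Bigr|\longrightarrow\Bigl|\int_\T F\,\bar k\,dm\Bigr|.
\]
The last expression is continuous in $w$, and the admissible $w$ are dense. Thus $\cN(f\circ\varphi)\ge\cN(f)$. The reverse inequality holds for all $f\in\BMOA$ by the first paragraph, and (i) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hankel}]
Normalize so that $\|\varphi\|_\infty=1$. For $g\in H^\infty$, orthogonality gives
\[
\|\varphi-\bar g\|_\infty^2\ge\int_\T|\varphi-\bar g|^2\,d\omega_a\ge A_2(\varphi,a).
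\]
So $\varphi$ is saturated if $B_2(\varphi)=1$.

Suppose that $B_2(\varphi)<1$. Then \eqref{eq:E} fails, so $u\not\equiv0$ and hence $u>0$ in $\D$. The map $z\varphi$ has the same function $u$ as $\varphi$. Considering $|z|\le\frac12$ and $|z|>\frac12$ in \eqref{eq:B2}, we see that $B_2(z\varphi)<1$. Lemma~\ref{lem:real}, applied to $z\varphi$, gives $g\in H^\infty$ with $\re(z^6\varphi^6g)\ge1-Cv$. Put $g_1=z^6\varphi^5g\in zH^\infty$. On $\T$, for small $t>0$,
\[
|\varphi-t\bar g_1|^2\le1-v-2t(1-Cv)+t^2\|g\|_\infty^2\le1-t.
\]
Hence $\varphi$ is not saturated.
\end{proof}

\end{document}
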